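\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{example*}{Example}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title{The Growth of the Colength Sequence of a PI Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polynomial identities, cocharacter, colength, superalgebras, Hilbert series}

\begin{abstract}
Let $W$ be a non-nilpotent associative PI algebra over a field of characteristic zero. We prove that its colength sequence is eventually non-decreasing and satisfies $l_n(W)\sim\alpha n^{\kappa}$, where $\alpha$ is a positive rational number. The integer $\kappa$ is given by an explicit formula in terms of a finite dimensional superalgebra attached to $W$. Neither a unit nor a Capelli identity is assumed. The proof also gives the growth of the largest multiplicity in the cocharacter.
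\end{abstract}
\maketitle

\section*{Introduction}

In this paper $F$ is a field of characteristic zero and $W$ is an associative PI algebra over $F$, which need not be unitary or finitely generated. Let $P_n$ be the space of multilinear polynomials in $x_1,\dots,x_n$ and let $\Id(W)$ be the ideal of identities of $W$. The symmetric group $S_n$ acts on $P_n(W)=P_n/(P_n\cap \Id(W))$. The character of this module,
\[
\chi_n(W)=\sum_{\lambda\vdash n}m_\lambda\chi_\lambda ,
\]
is the $n$-th \emph{cocharacter} of $W$. Its degree is the \emph{codimension} $c_n(W)$, and its length
\[
l_n(W)=\sum_{\lambda\vdash n}m_\lambda
\]
is the \emph{colength}. The multiplicities $m_\lambda$ do not change under extension of scalars, so we take $F$ to be algebraically closed.

By Kemer's theorem \cite{K}, $W$ has the same identities as the Grassmann envelope of a finite dimensional superalgebra $A=A^{(0)}\oplus A^{(1)}$. We fix such an $A$ and write
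\[
A=B_1\oplus\cdots\oplus B_r+J,
\]
where the $B_i$ are simple superalgebras and $J$ is the radical. We also fix $t\ge1$ with $J^t=0$. A sum $B=B_{i_1}\oplus\cdots\oplus B_{i_q}$ of $q\ge 1$ distinct components is called \emph{admissible} if $B_{i_1}JB_{i_2}J\cdots JB_{i_q}\neq0$ for some ordering of the summands. Giambruno and Zaicev \cite{GZ1} proved that $\exp(W)=\lim\sqrt[n]{c_n(W)}$ exists and is the largest dimension of an admissible subalgebra.

The colength grows much more slowly: Berele and Regev \cite{BR1} bounded it by a polynomial in $n$. This leaves two questions. Is $l_n(W)$ always asymptotic to a constant times a power of $n$? And how can that power be read from the structure of $W$? We answer both. The first step concerns the individual multiplicities.

\begin{thmA}
If $|\lambda|\geq t$, then $m_{(\lambda_1,\lambda_2,\lambda_3,\dots)}\le m_{(\lambda_1+1,\lambda_2,\lambda_3,\dots)}$. In particular, $l_n(W)\le l_{n+1}(W)$ for $n\ge t$.
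\end{thmA}

For an admissible $B$ with $q$ simple summands, put $a=\dim B^{(0)}$, $b=\dim B^{(1)}$ and
\[
\kappa(B)=\binom a2+\binom{b+1}2+q-1,\qquad
\mu(B)=\binom{a-1}2+\binom b2+q-1 .
\]

\begin{thmB}
Let $W$ be a non-nilpotent PI algebra over a field of characteristic zero. Let $\kappa$ and $\mu$ be the maxima of $\kappa(B)$ and $\mu(B)$ over the admissible subalgebras of $A$. Then there are a rational number $\alpha>0$ and a real number $\beta>0$ such that
\[
l_n(W)\sim\alpha n^{\kappa}\qquad\text{and}\qquad
\max_{\lambda\vdash n}m_\lambda\sim\beta n^{\mu}.
\]
\end{thmB}

It follows, for instance, that the colengths of a finitely generated PI algebra determine its exponent. We do not compute $\alpha$ and $\beta$.

The closest earlier work is that of Berele. In \cite{B2,B3} he used Belov's rationality theorem \cite{Bel}, and its extension to hook Schur functions, to study the multiplicities as piecewise polynomial functions. This method describes the colength on residue classes and, for algebras with a unit, gives an asymptotic formula with an unspecified power of $n$. He also studied the growth of colengths and maximal multiplicities for matrix algebras and the other verbally prime algebras \cite{B1,B4}, and gave bounds for more general algebras \cite{B5}. Upper triangular matrices are treated in \cite{BD}, and algebras with bounded multiplicities in \cite{MRZ}. As far as we know, the existence of the limits without a unit and the formulas for $\kappa$ and $\mu$ for an arbitrary PI algebra are new.

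Theorem A refines the theorem of Giambruno and Zaicev \cite{GZ3} that $c_n(W)$ is eventually non-decreasing. Their method, which Shpigelman \cite{Sh} carried over to graded algebras, multiplies the variables by a new variable and evaluates it at the unit of the semisimple part. Monotonicity is then used to compare residue classes. We borrow both ideas. To preserve highest weight vectors, however, we must multiply by a variable that already occurs, and this requires a different proof of injectivity.

Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:mult} we prove Theorem A and bound the multiplicities from above and from below. Section \ref{sec:col} contains the proof of Theorem B and some consequences.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{GZ2} for cocharacters and for the structure of finite dimensional superalgebras. The letters $c$ and $C$ denote positive constants that do not depend on $n$ or on the partitions involved.

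Each $B_i$ has one of two forms. The first is $M_{k|l}$ with $k\ge1$ and $k\ge l\ge0$. This is $M_{k+l}(F)$, with the two diagonal blocks even and the two off-diagonal blocks odd. The second is $Q_k=M_k(F)\oplus\gamma M_k(F)$, where $\gamma$ is odd and central and $\gamma^2=1$. In both cases the even central elements are the scalars. The algebra $W$ is nilpotent if and only if $r=0$.

Let $D_\lambda$ be the irreducible $S_n$-module of shape $\lambda$, and let $\lambda'$ be the conjugate partition. We write $f^{\lambda/\nu}$ for the number of standard tableaux of shape $\lambda/\nu$. It is the multiplicity of $D_\nu$ in the restriction of $D_\lambda$.

\begin{defn}
Let $H_j(a,b)$ be the set of partitions with at most $j$ boxes outside the union of the first $a$ rows and the first $b$ columns. The set $H(a,b)=H_0(a,b)$ is called a \emph{hook}. For $\lambda\in H(a,b)$ put
\[
\lambda^+=(\lambda_1,\dots,\lambda_a),\qquad
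\lambda^-=\bigl(\max(\lambda'_1-a,0),\dots,\max(\lambda'_b-a,0)\bigr).
\]
\end{defn}

\begin{lem}\label{lem:count}
Fix $a,b,j$ with $a+b\ge1$.
\begin{enumerate}
\item $H_j(a,b)$ contains $O(n^{a+b-1})$ partitions of $n$.
\item For $\lambda\vdash n$, the sum of $f^{\lambda/\nu}$ over all $\nu\vdash n-j$ in $H(a,b)$ is at most $(a+b+j)^j$. It is zero unless $\lambda\in H_j(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
A partition $\nu\in H(a,b)$ is determined by the $a+b$ entries of $\nu^+$ and $\nu^-$, whose sum is $|\nu|$. A member of $H_j(a,b)$ consists of such a $\nu$ and a diagram with at most $j$ boxes. This gives (1). If the sum in (2) is nonzero, then $\lambda\in H_j(a,b)\subseteq H(a+j,b)$. Every subdiagram of $\lambda$ then has at most $a+b+j$ removable boxes.
\end{proof}

Let $V=V^{(0)}\oplus V^{(1)}$ be a superspace of dimension $(a|b)$. The group $S_n$ acts on $V^{\otimes n}$ by permuting the factors, with a sign whenever two odd vectors pass each other. By Berele--Regev \cite{BR2} and Sergeev \cite{Se},
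\[
V^{\otimes n}=\bigoplus_{\lambda\vdash n}D_\lambda\otimes\Sch_\lambda(V).
\]
Here $\Sch_\lambda(V)=0$ for $\lambda\notin H(a,b)$. For $\lambda\in H(a,b)$ it is the irreducible $\mathfrak{gl}(a|b)$-module of highest weight $(\lambda^+|\lambda^-)$. The Poincar\'e--Birkhoff--Witt theorem therefore gives a surjection of $GL(V^{(0)})\times GL(V^{(1)})$-modules
\begin{equation}\label{eq:kac}
\textstyle\bigwedge\Hom(V^{(0)},V^{(1)})\otimes
\Sch_{\lambda^+}(V^{(0)})\otimes\Sch_{\lambda^-}(V^{(1)})
\longrightarrow\Sch_\lambda(V),
\end{equation}
where on the left $V^{(0)}$ and $V^{(1)}$ are regarded as ordinary vector spaces. By Weyl's dimension formula,
\begin{equation}\label{eq:dim}
\dim\Sch_\lambda(V)\le C(|\lambda|+1)^{\binom a2+\binom b2}.
\end{equation}

Let $E$ be the unitary Grassmann algebra on countably many generators. From now on we replace $W$ by
\[
E(A)=A^{(0)}\otimes E^{(0)}\oplus A^{(1)}\otimes E^{(1)}.
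\]
A polynomial $f\in P_n$ defines a linear map $\hat f\colon A^{\otimes n}\to A$ by the rule
\[
f(a_1\otimes g_1,\dots,a_n\otimes g_n)=\hat f(a_1\otimes\cdots\otimes a_n)\otimes g_1\cdots g_n ,
\]
where $a_i$ and $g_i$ are homogeneous of the same parity. Thus $\hat f$ is the evaluation of $f$ on $A$ with the sign rule. The map $f\mapsto\hat f$ induces an embedding of $S_n$-modules
\begin{equation}\label{eq:embed}
P_n(W)\hookrightarrow\Hom(A^{\otimes n},A).
\end{equation}
Each $\hat f$ commutes with the graded automorphisms of $A$.

The character of $\Sch_\lambda(V)$ is the hook Schur function $HS_\lambda(x_1,\dots,x_a;y_1,\dots,y_b)$. We need it for $a=b=s$. The \emph{rank} of $\lambda$ is the number $k$ of its diagonal boxes, so $\lambda\in H(s,s)$ means $k\le s$. The Frobenius coordinates of $\lambda$ are $p_i=\lambda_i-i$ and $p'_i=\lambda'_i-i$ for $1\le i\le k$.

\begin{thm}[Moens--Van der Jeugt \cite{MV}]\label{thm:det}
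Let $R$ be the $s\times s$ matrix $\bigl(1/(x_i+y_j)\bigr)$, and let $\lambda$ have rank $k\le s$. Then
\[
\det R\cdot HS_\lambda(x;y)=\pm\det\begin{pmatrix}R&X\\ Y&0\end{pmatrix},
\]
where $X=(x_i^{p_j})$ has size $s\times k$ and $Y=(y_j^{p'_i})$ has size $k\times s$. For $k=s$ the right hand side is $\det X\det Y$.
\end{thm}

The case $k=s$ is the factorization formula of \cite{BR2}.

\begin{defn}
A power series over $\mathbb Q$ is \emph{nice} if it is a polynomial divided by a finite product of factors $1-u$, each $u$ being a nonconstant monomial.
\end{defn}

\begin{thm}[Berele \cite{B3}]\label{thm:nice}
For every PI algebra in characteristic zero and every $s$, the double Hilbert series
\[
\mathcal H_s(x;y)=\sum_\lambda m_\lambda HS_\lambda(x_1,\dots,x_s;y_1,\dots,y_s)
\]
is nice.
\end{thm}

This is the multigraded Hilbert series of an affine relatively free $\mathbb Z_2$-graded PI algebra. See \cite{AK} for the rationality of such series for arbitrary finite grading groups.

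\begin{defn}
A \emph{simple set} is a subset $v_0+\N v_1+\cdots+\N v_k$ of $\N^h$ with $v_1,\dots,v_k$ linearly independent. A finite union of simple sets is \emph{semilinear}. A function on a semilinear set is \emph{piecewise polynomial} if its domain is a finite disjoint union of simple sets, on each of which it agrees with a polynomial over $\mathbb Q$.
\end{defn}

We use the following standard facts (see \cite{ES,Wo}). The semilinear sets are the sets definable in Presburger arithmetic, and each is a finite \emph{disjoint} union of simple sets. Hence piecewise polynomial functions remain piecewise polynomial under restriction to a semilinear set and under composition with an integral affine map. Moreover, the coefficient of a monomial in a nice series is a piecewise polynomial function of its exponent vector.

\section{Cocharacter Multiplicities}\label{sec:mult}

We begin with Theorem A. Let $e=1_{B_1\oplus\cdots\oplus B_r}\otimes1\in W$, with $e=0$ if $r=0$, and let $I=E(J)$. Then $e^2=e$, $I^t=0$, and $w-we\in I$ for all $w\in W$. Let $\partial$ be the derivation of $F\langle x_1,\dots,x_h\rangle$ given by
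\[
\partial(x_i)=x_ix_1\qquad(1\le i\le h).
\]
Like every derivation of the free algebra, it maps identities of $W$ to identities of $W$.

\begin{lem}\label{lem:inj}
Let $f$ be homogeneous of degree $n\ge t$. If $\partial f\in\Id(W)$, then $f\in\Id(W)$.
\end{lem}

\begin{proof}
Suppose that $f\notin\Id(W)$. For $w=(w_1,\dots,w_h)\in W^h$ and $s\in F$ write
\[
\Phi(s,w)=f(w_1+se,w_2,\dots,w_h)=\sum_{k=0}^p s^kf_k(w),
\]
where the $f_k\colon W^h\to W$ are polynomial maps and $f_p\ne0$.

The value of $\partial f$ at $v\in W^h$ is the derivative of $f$ at $v$ in the direction $(v_1v_1,\dots,v_hv_1)$. For $v=(w_1+se,w_2,\dots,w_h)$ this direction is
\[
s^2(e,0,\dots,0)+s\,Tw+(w_1w_1,\dots,w_hw_1),
\]
where $Tw=(ew_1+w_1e,\;w_2e,\dots,w_he)$. The derivative in the direction $(e,0,\dots,0)$ is $d\Phi/ds$. Since $\partial f$ is an identity, the coefficient of $s^{p+1}$ in $(\partial f)(v)$ vanishes. That is,
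\begin{equation}\label{eq:euler}
p\,f_p(w)+(df_p)_w(Tw)=0\qquad\text{for all }w\in W^h.
\end{equation}

Left and right multiplication by $e$ are commuting projections. So $T$ is diagonalizable with eigenvalues in $\{0,1,2\}$. Let $w=w^{[0]}+w^{[1]}+w^{[2]}$ be the corresponding decomposition, and put $\rho_z(w)=w^{[0]}+zw^{[1]}+z^2w^{[2]}$. Write $f_p(\rho_zw)=\sum_{k\ge0}z^kg_k(w)$. We have $T\rho_zw=z\frac{d}{dz}\rho_zw$, so \eqref{eq:euler} at the point $\rho_zw$ reads
\[
\sum_{k\ge0}(p+k)z^kg_k(w)=0 .
\]
As $f_p\neq0$, this forces $p=0$ and $g_k=0$ for $k>0$. Hence $f(w)=f(w^{[0]})$ for all $w$.

Every coordinate $u$ of $w^{[0]}$ satisfies $ue=0$. For the first coordinate this holds because the kernel of a sum of two commuting projections is the intersection of their kernels. Thus $u\in I$, and $f(w)\in I^n=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $h$ at least the number of parts of $\lambda$. For $i<j$, let $\delta_{ij}$ be the derivation that sends $x_j$ to $x_i$ and the other variables to $0$. By Schur--Weyl duality, $m_\lambda$ is the dimension of the space of elements of multidegree $\lambda$ in the relatively free algebra of $W$ that are killed by all the $\delta_{ij}$.

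Since $\delta_{ij}(x_1)=0$, the derivation $[\delta_{ij},\partial]$ vanishes on the variables and is therefore zero. So $\partial$ maps the space attached to $\lambda$ into the space attached to $(\lambda_1+1,\lambda_2,\dots)$. By Lemma \ref{lem:inj} this map is injective. Distinct partitions remain distinct when a box is added to the first row, and summing over $\lambda\vdash n$ gives $l_n(W)\le l_{n+1}(W)$.
\end{proof}

Next we bound the multiplicities from above. For an admissible $B$ we keep the notation $a,b,q$ of the introduction and write $H_j(B)=H_j(a,b)$. Note that
\begin{equation}\label{eq:kappamu}
\mu(B)=\binom a2+\binom b2-(a-q),\qquad \kappa(B)=\mu(B)+a+b-1 .
\end{equation}
Let $G_B$ be the group of units of $B^{(0)}$, a connected group of dimension $a$. An element $g\in G_B$ acts on $A$ as conjugation by $g+1-1_B$ in the unital hull of $A$. This is a graded automorphism which preserves $B$ and $J$.

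\begin{lem}\label{lem:orbit}
Let $\mathcal X$ be the product of the varieties of complete flags in the vector spaces $B^{(0)}$ and $B^{(1)}$. Then $G_B$ has an orbit of dimension $a-q$ in $\mathcal X$.
\end{lem}

\begin{proof}
The algebra $B^{(0)}$ is a product of full matrix algebras, which we view as block diagonal matrices. We first find a flag in $B^{(0)}$ whose stabilizer is central in $B^{(0)}$.

If $B^{(0)}$ is commutative, any flag will do. Otherwise let $x$ be diagonal, with distinct diagonal entries and nonzero trace. Let $y$ be the matrix whose entries inside the blocks are all $1$. Choose a flag that begins with $Fx\subset Fx+Fy$, and let $g$ stabilize it. Then $gxg^{-1}$ is a multiple of $x$ with the same trace, so it equals $x$, and $g$ is diagonal. Write $gyg^{-1}=\sigma y+\tau x$. The diagonal entries give $1=\sigma+\tau x_{ii}$ for all $i$, so $\tau=0$ and $\sigma=1$. Thus $g$ commutes with $y$ and is scalar on each block.

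Such a $g$ acts trivially on the summands $Q_k$ and $M_{k|0}$ of $B$. On a summand $M_{k|l}$ with $l>0$, it multiplies the two off-diagonal blocks by scalars $z$ and $z^{-1}$. If there are such summands, start the flag in $B^{(1)}$ with a vector that has a nonzero component in each of their off-diagonal blocks. An element that fixes this line has $z=z^{-1}$ on each summand.

So the stabilizer of the pair of flags contains the group $(F^\times)^q$ of even central units of $B$ as a subgroup of finite index. The orbit has dimension $a-q$.
\end{proof}

\begin{lem}\label{lem:inv}
For every finite dimensional rational $G_B$-module $U$ there is a constant $C$ such that, for all $\nu$,
\[
\dim\Hom_{G_B}(\Sch_\nu(B),U)\le C(|\nu|+1)^{\mu(B)}.
\]
\end{lem}

\begin{proof}
We may assume that $\nu\in H(a,b)$. Put $n=|\nu|$. By \eqref{eq:kac}, the space in question embeds in
\[
\Hom_{G_B}\bigl(\Sch_{\nu^+}(B^{(0)})\otimes\Sch_{\nu^-}(B^{(1)}),\,U'\bigr),
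\]
where $U'$ is a finite dimensional module independent of $\nu$.

Let $L_1,\dots,L_{a+b}$ be the duals of the determinants of the tautological subbundles on $\mathcal X$. They are globally generated, and $M=L_1\otimes\cdots\otimes L_{a+b}$ is ample. By the Borel--Weil theorem, the displayed space is $H^0(\mathcal X,L\otimes U')^{G_B}$, where $L=\bigotimes L_i^{k_i}$ with $0\le k_i\le n$.

Take a point $o$ on the orbit given by Lemma \ref{lem:orbit}. Choose an irreducible closed subvariety $\mathcal Y\subseteq\mathcal X$, smooth at $o$, whose tangent space at $o$ is a complement to that of the orbit. For example, take the component through $o$ of an intersection of $a-q$ general hyperplane sections through $o$. By \eqref{eq:kappamu}, $\dim\mathcal Y=\mu(B)$.

The action map $G_B\times\mathcal Y\to\mathcal X$ has surjective differential at $(1,o)$, so it is dominant. An invariant section is therefore determined by its restriction to $\mathcal Y$. Also, $M^n\otimes L^{-1}$ is globally generated, so it has a section that is nonzero on $\mathcal Y$. Multiplying by this section, we get
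\[
\dim H^0(\mathcal Y,L\otimes U')\le\dim U'\cdot\dim H^0(\mathcal Y,M^n)\le C(n+1)^{\mu(B)}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
There is a constant $C$ such that, for $n\ge t$ and $\lambda\vdash n$,
\[
m_\lambda\le C\sum_{B\,:\,\lambda\in H_t(B)}n^{\mu(B)},
\]
where $B$ runs over admissible subalgebras. In particular, if $W$ is not nilpotent, then $m_\lambda=O(n^\mu)$ and $l_n(W)=O(n^\kappa)$.
\end{prop}

\begin{proof}
For $B$ admissible and $0\le j<t$, restriction of $\hat f$ gives an $S_{n-j}$-homomorphism
\[
P_n(W)\longrightarrow N_{B,j}:=\Hom_{G_B}\bigl(B^{\otimes(n-j)}\otimes J^{\otimes j},A\bigr).
\]
By Frobenius reciprocity these maps define an $S_n$-homomorphism
\begin{equation}\label{eq:ind}
P_n(W)\longrightarrow\bigoplus_{B,\,j}\Ind_{S_{n-j}}^{S_n}N_{B,j}.
\end{equation}

We claim that it is injective. Let $f\in P_n$ be a non-identity. By \eqref{eq:embed}, $\hat f(a_1\otimes\cdots\otimes a_n)\ne0$ for some homogeneous $a_i\in B_1\cup\cdots\cup B_r\cup J$. So the product of the $a_i$ in some order is nonzero, and the number $j$ of factors from $J$ is less than $t$. Let $B$ be the sum of the components that contain one of the other $n-j\geq1$ factors.

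Mark one factor from each of these components in the nonzero product. For $i\ne i'$ we have $B_iB_{i'}=0$ and $B_iAB_{i'}=B_iJB_{i'}$. It follows that $B$ is admissible. A suitable permutation of $f$ has nonzero image in $N_{B,j}$, which proves the claim.

The multiplicity of $D_\nu$ in $N_{B,j}$ is $\dim\Hom_{G_B}\bigl(\Sch_\nu(B),\Hom(J^{\otimes j},A)\bigr)$. It vanishes for $\nu\notin H(a,b)$, and it is $O(n^{\mu(B)})$ by Lemma \ref{lem:inv}. The bound for $m_\lambda$ now follows from \eqref{eq:ind} and Lemma \ref{lem:count}(2). The bound for $l_n(W)$ follows from Lemma \ref{lem:count}(1) and \eqref{eq:kappamu}.
\end{proof}

For the lower bound we need many independent scalars in an algebra of generic elements. The next lemma is a graded form of Procesi's computation of the transcendence degree of the center of the generic matrix algebra (see \cite{Ro}).

\begin{lem}\label{lem:scalars}
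Let $S$ be a simple superalgebra of dimension $(s_0|s_1)$, and let $a\ge s_0$ and $b\ge s_1$. Put $\mathcal Z=(S^{(0)})^a\times(S^{(1)})^b$. Let $\mathcal G\subseteq S\otimes F[\mathcal Z]$ be the unitary $F$-algebra generated by the coordinate projections $\xi_1,\dots,\xi_a,\eta_1,\dots,\eta_b\colon\mathcal Z\to S$. Then the ring
\[
Z=\{z\in F[\mathcal Z]:\ 1\otimes z\in\mathcal G\}
\]
has transcendence degree at least $as_0+bs_1-(s_0-1)$ over $F$.
\end{lem}

\begin{proof}
Let $K=F(\mathcal Z)$ and let $L\subseteq K$ be the field of fractions of $Z$. The elements
\begin{equation}\label{eq:basis}
\xi_1,\dots,\xi_{s_0},\ \eta_1,\dots,\eta_{s_1}
\end{equation}
form a $K$-basis of $S\otimes K$. We show that they form an $L$-basis of $\mathcal GL$.

A unitary subalgebra $\mathcal R\subseteq M_N(K)$ that spans $M_N(K)$ over $K$ is a prime PI ring with center $\mathcal R\cap K$. By the Posner--Rowen theorem \cite{Ro}, its ring of central fractions is central simple. Extending scalars to $K$ gives a simple algebra that maps onto $M_N(K)$. Hence the ring of central fractions has dimension $N^2$ over its center.

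If $S=M_{k|l}$, apply this to $\mathcal R=\mathcal G$. If $S=Q_k$, apply it to the even part $\mathcal G^{(0)}\subseteq M_k(K)$, and note that multiplication by the invertible element $\eta_1$ of $S\otimes K$ embeds $\mathcal G^{(1)}$ in $\mathcal G^{(0)}$. In both cases $\dim_L\mathcal GL\le s_0+s_1$, so \eqref{eq:basis} is an $L$-basis.

It follows that the structure constants of the basis \eqref{eq:basis} lie in $L$. So do the coordinates of the remaining $\xi_i$ and $\eta_j$ in this basis. These functions are regular on the open subset of $\mathcal Z$ where \eqref{eq:basis} specializes to a basis of $S$. They define a morphism $\psi$ from this open set to an affine space. Two points with the same image under $\psi$ differ by a graded automorphism of $S$.

Every derivation of $S$ is inner, and one that preserves the grading is induced by an even element. So the group of graded automorphisms has dimension $s_0-1$. The image of $\psi$ thus has dimension at least $\dim\mathcal Z-(s_0-1)$, and this is a lower bound for the transcendence degree of $L$.
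\end{proof}

\begin{prop}\label{prop:lower}
Let $B$ be admissible, with $q$ simple summands. There is $c>0$ such that, for all large $n$,
\[
\sum_{\lambda\in H_q(B),\ |\lambda|\le n}m_\lambda\ \ge\ c\,n^{\kappa(B)+1}.
\]
\end{prop}

\begin{proof}
Number the components so that $B=B_1\oplus\cdots\oplus B_q$ and $B_1JB_2\cdots JB_q\ne0$. Choose homogeneous elements $u_1\in B_1$ and $u_i\in JB_i$ for $i\ge2$ such that $u=u_1\cdots u_q\neq0$. Then $u_i=u_i1_{B_i}$ for all $i$.

Let $\mathcal O$ be the ring of polynomial functions on $(B^{(0)})^a\times(B^{(1)})^b$, and let $\xi_1,\dots,\xi_a$, $\eta_1,\dots,\eta_b\in B\otimes\mathcal O$ be the coordinate projections. They span a superspace $V$ of dimension $(a|b)$. Let $\mathcal W_m\subseteq A\otimes\mathcal O$ be the $F$-span of the products
\[
u_1w_1u_2w_2\cdots u_qw_q,
\]
where the $w_i$ are possibly empty words in the $\xi$'s and $\eta$'s of total length $m$. We estimate $\dim\mathcal W_m$ in two ways.

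First, extend each $\hat f$ linearly over $\mathcal O$ and consider the map
\[
P_{m+q}(W)\otimes V^{\otimes m}\to A\otimes\mathcal O,\qquad
f\otimes v\mapsto\hat f(v\otimes u_1\otimes\cdots\otimes u_q).
\]
Its image contains $\mathcal W_m$, as we see by taking $f$ to be a monomial. It is invariant under the diagonal action of $S_m$, so it factors through the coinvariants. By \eqref{eq:dim} and Lemma \ref{lem:count}(2),
\begin{equation}\label{eq:W1}
\dim\mathcal W_m\le\sum_{\lambda\vdash m+q}\ \sum_{\nu\vdash m}m_\lambda f^{\lambda/\nu}\dim\Sch_\nu(V)
\le C(m+1)^{\binom a2+\binom b2}\sum_{\substack{\lambda\vdash m+q\\ \lambda\in H_q(B)}}m_\lambda .
\end{equation}

Second, write $\mathcal O=\mathcal O_1\otimes\cdots\otimes\mathcal O_q$, where $\mathcal O_i$ is the ring of polynomial functions on $(B_i^{(0)})^a\times(B_i^{(1)})^b$. Let $Z_i\subseteq\mathcal O_i$ be the ring given by Lemma \ref{lem:scalars} for $S=B_i$. For $z_i\in Z_i$ there is a noncommutative polynomial $g_i$, possibly with a constant term, such that $1_{B_i}\,g_i(\xi,\eta)=1_{B_i}\otimes z_i$. Hence
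\begin{equation}\label{eq:prod}
u_1g_1(\xi,\eta)\,u_2g_2(\xi,\eta)\cdots u_qg_q(\xi,\eta)=u\otimes z_1\cdots z_q .
\end{equation}

The rings $\mathcal O_i$ involve disjoint sets of variables. So, by Lemma \ref{lem:scalars}, the union of the $Z_i$ contains
\[
\rho=\sum_{i=1}^q\bigl(a\dim B_i^{(0)}+b\dim B_i^{(1)}-\dim B_i^{(0)}+1\bigr)=a^2+b^2-a+q
\]
algebraically independent elements. Fix such elements, and let $\ell\ge1$ bound the degrees of the polynomials that represent them. If $z$ is a monomial of degree at most $N$ in these elements, then $u\otimes z\in\sum_{m\le\ell N}\mathcal W_m$ by \eqref{eq:prod}. There are $\binom{N+\rho}{\rho}$ such monomials, and they are linearly independent. Therefore, for large $n$,
\[
\sum_{m\le n-q}\dim\mathcal W_m\ge c\,n^{\rho}.
\]
Comparing this with \eqref{eq:W1} completes the proof, because
\[
\rho-\binom a2-\binom b2=\binom a2+\binom{b+1}2+q=\kappa(B)+1.\qedhere
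\]
\end{proof}

\section{The Colength Sequence}\label{sec:col}

To pass from these bounds to limits we need the regularity of the function $\lambda\mapsto m_\lambda$. Statements of this kind are due to Berele \cite{B2,B3}. We derive the form that we use from Theorem \ref{thm:nice}.

\begin{lem}\label{lem:pp}
For each $s\ge1$, the multiplicity of a partition of rank $s$ is a piecewise polynomial function of its Frobenius coordinates $(p,p')\in\N^{2s}$.
\end{lem}

\begin{proof}
Expand each entry of the matrix $R$ of Theorem \ref{thm:det} as
\[
\frac1{x_i+y_j}=\sum_{k\ge0}(-1)^k\,y_j^k\,x_i^{-k-1}.
\]
If $\lambda$ has rank less than $s$, then every nonzero term of the block determinant in that theorem contains an entry of $R$. If this entry is in row $i$, no other factor of the term involves $x_i$. So every monomial of $\det R\cdot HS_\lambda$ has a negative exponent.

If $\lambda$ has rank $s$, then $\det R\cdot HS_\lambda=\det X\det Y$. The only monomial of this polynomial with decreasing exponents in both sets of variables is $x^py^{p'}$, and its coefficient is $1$. If $\lambda$ has rank greater than $s$, then $HS_\lambda=0$. Consequently, for $\lambda$ of rank $s$, the multiplicity $m_\lambda$ is the coefficient of $x^py^{p'}$ in $\det R\cdot\mathcal H_s(x;y)$.

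Put $\pi=x_1\cdots x_s$. Replace each $y_j$ by $\pi y_j$ and multiply by $\pi$. The factor $\det R$ becomes the determinant of the matrix with entries $(1+y_j\pi/x_i)^{-1}$. These entries are nice, since $(1+v)^{-1}=(1-v)/(1-v^2)$. By Theorem \ref{thm:nice} the whole product becomes a nice power series. The number $m_\lambda$ is its coefficient at an exponent vector that depends affinely on $(p,p')$. Finally, the set of pairs of strictly decreasing sequences in $\N^s$ is semilinear, and the lemma follows.
\end{proof}

We can now prove the main result.

\begin{thmB}
If $W$ is not nilpotent, there are a rational $\alpha>0$ and a real $\beta>0$ such that $l_n(W)\sim\alpha n^\kappa$ and $\max_{\lambda\vdash n}m_\lambda\sim\beta n^\mu$.
\end{thmB}

\begin{proof}
By Proposition \ref{prop:upper}, the partitions with $m_\lambda\neq0$ have bounded rank. A partition of rank $s$ has size $s+\sum p_i+\sum p'_i$. So Lemma \ref{lem:pp} covers these partitions by finitely many disjoint families of the following kind. Each family is parametrized bijectively by $k\in\N^h$ for some $h\ge0$, and on it
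\begin{equation}\label{eq:family}
|\lambda|=d_0+d_1k_1+\cdots+d_hk_h,\qquad m_\lambda=P(k),
\end{equation}
where the $d_i$ are positive integers and $P$ is a polynomial over $\mathbb Q$.

Summing over the families shows that $\sum_nl_n(W)z^n$ is nice. Thus there are an integer $N$ and polynomials $Q_0,\dots,Q_{N-1}$ over $\mathbb Q$ such that $l_n(W)=Q_i(n)$ for large $n\equiv i\pmod N$. None of the $Q_i$ is zero, since $W$ is not nilpotent. By Theorem A, for large $n$,
\[
l_n(W)\le l_{n+1}(W)\le\cdots\le l_{n+N}(W).
\]
The ratio of the two outer terms tends to $1$. Hence all the $Q_i$ have the same leading term $\alpha n^{\kappa'}$, with $\alpha$ positive and rational. Proposition \ref{prop:upper} gives $\kappa'\le\kappa$, and Proposition \ref{prop:lower} gives $\kappa'+1\ge\kappa+1$. This proves the first assertion.

Now let $M_n=\max_{\lambda\vdash n}m_\lambda$. By Theorem A and Proposition \ref{prop:upper}, this is an eventually non-decreasing sequence of positive integers with $M_n=O(n^\mu)$. If $\mu=0$, it is eventually constant.

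Suppose that $\mu>0$, and choose $B$ with $\mu(B)=\mu$. By Lemma \ref{lem:count}(1), the sum in Proposition \ref{prop:lower} has $O(n^{a+b})$ terms. So \eqref{eq:kappamu} gives $\max_{|\lambda|\le n}m_\lambda\ge cn^\mu$ for large $n$. By monotonicity this maximum equals $M_n$ for large $n$.

It remains to show that $n^{-\mu}\max_{|\lambda|\le n}m_\lambda$ converges, and it suffices to do this on each family \eqref{eq:family}. There $P(k)=O\bigl((1+\sum k_i)^\mu\bigr)$ on $\N^h$, so $\deg P\le\mu$. Let $P_\mu$ be the homogeneous part of $P$ of degree $\mu$, which may be zero. Then $n^{-\mu}P(k)=P_\mu(k/n)+O(1/n)$, uniformly for $|\lambda|\le n$. The points $k/n$ become dense in the simplex $\{x\in\mathbb R_{\ge0}^h:\sum d_ix_i\le1\}$. So the normalized maximum tends to the maximum of $P_\mu$ on this simplex.
\end{proof}

In particular, $\kappa$ and $\mu$ depend only on $W$ and not on the choice of $A$. They are tied to the exponent as follows.

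\begin{cor}
Let $W$ be a non-nilpotent PI algebra and let $d=\exp(W)$.
\begin{enumerate}
\item We have $\lfloor d^2/4\rfloor\le\kappa\le\binom{d+1}2-1$.
\item If $W$ is finitely generated, then $\binom d2\le\kappa<\binom{d+1}2$. Hence $\kappa$ determines $d$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite{GZ1}, $d$ is the largest value of $a+b$ on admissible subalgebras. Since $q\le a$, every admissible $B$ satisfies
\[
\kappa(B)\le\binom{a+1}2+\binom{b+1}2-1\le\binom{d+1}2-1 .
\]
If $a+b=d$, then
\[
\kappa(B)\ge\binom a2+\binom{b+1}2=\frac{d^2+(a-b-1)^2-1}4\ge\Bigl\lfloor\frac{d^2}4\Bigr\rfloor .
\]
If $W$ is finitely generated, Kemer's theorem allows us to take $A^{(1)}=0$. Then $b=0$, and an admissible subalgebra of dimension $d$ has $\kappa(B)\ge\binom d2$.
\end{proof}

\begin{example*}~
\begin{enumerate}
\item For the verbally prime algebras $M_k(F)$, $M_k(E)$ and $M_{k,l}(E)$, the degree $\kappa$ is
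\[
\binom{k^2}2,\qquad k^4,\qquad \binom{k^2+l^2}2+\binom{2kl+1}2,
\]
respectively; compare \cite{B1,B4}. The algebras $M_k(E)$ attain the lower bound in part (1) of the corollary.
\item For the upper triangular matrices $UT_d(F)$ we have $\mu=\binom d2$ and $\kappa=\binom{d+1}2-1$; compare \cite{BD}. These algebras attain the upper bound.
\item The codimensions and the colengths may be governed by different parts of an algebra. The product $M_{1,1}(E)\times UT_3(F)$ has exponent $4$, which comes from the first factor. It has $\kappa=5$, which comes from the second.
\end{enumerate}
\end{example*}

\end{document}
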